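# A short proof of the flat Delaunay reconstruction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attali and Lieutier proved that the flat Delaunay complex of a dense, possibly noisy, "safe" sample of a submanifold triangulates that submanifold. We give a short proof with the same sampling constants and all the same conclusions. Instead of estimating how circumcentres move when the projection plane changes, we rotate the plane and show that no $d+2$ points become cospherical on the way. The argument needs no separation hypothesis, and its protection threshold does not involve the heights of simplices.

## 1. The theorem

Let $M\subset\mathbb R^N$ be a non-empty compact $C^2$ submanifold without boundary, of dimension $1\le d<N$, and let $0<\mathcal R\le\operatorname{reach}M$. Write $x^*=\pi_M(x)$ for the point of $M$ nearest to $x$.

A *plane* is a $d$-dimensional affine subspace, and $\pi_H$ is orthogonal projection onto $H$. The tangent plane through $m\in M$ is $T_m$, and $\pi_m=\pi_{T_m}$. Balls are closed, and "inside a sphere" means strictly inside. Fix a finite set $P\subset\mathbb R^N$ and a scale $\rho$, and put
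$$P_c=P\cap B(c,\rho).$$
The following definitions are those of [1].

**Simplices.** A $k$-simplex is a set of $k+1$ points. A set is *$\rho$-small* if it lies in a ball of radius $\rho$. The smallest ball enclosing a simplex $\sigma$ has centre $c_\sigma\in\operatorname{conv}\sigma$. If $\sigma$ is affinely independent, $S(\sigma)$ is its smallest circumsphere, which is centred in $\operatorname{aff}\sigma$, and $R(\sigma)$ is its radius.

A set of simplices is *embedded* if its members are affinely independent and any two satisfy $\operatorname{conv}\sigma\cap\operatorname{conv}\tau=\operatorname{conv}(\sigma\cap\tau)$. A simplicial complex $K$, with underlying space $|K|$, is a *faithful reconstruction* of $M$ if it is embedded, $|K|$ lies within some distance $r<\operatorname{reach}M$ of $M$, and $\pi_M:|K|\to M$ is a homeomorphism.

**The complex.** $\operatorname{Del}(Q)$ consists of the simplices of $Q$ that lie on a sphere with no point of $Q$ inside. Define
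$$
\begin{aligned}
\operatorname{Star}(m)&=\{\tau\in\operatorname{Del}(\pi_mP_m): m\in\operatorname{conv}\tau\},\\
\operatorname{Prestar}(m)&=\{\sigma\subseteq P_m:\pi_m\sigma\in\operatorname{Star}(m)\},\\
\operatorname{FlatDel}&=\textstyle\bigcup_{p\in P}\operatorname{Prestar}(p^*).
\end{aligned}
$$
A simplex $\sigma\subseteq P$ is *delloc* if $\sigma\in\operatorname{Del}(\pi_{\operatorname{aff}\sigma}P_{c_\sigma})$. It then lies in $B(c_\sigma,\rho)$, so it is $\rho$-small.

**Quality of the sample.** In these three definitions, $\sigma$ ranges over all $\rho$-small $d$-simplices of $P$.

- $\Theta(P,\rho)$ is the maximum over $\sigma$ of the largest angle between two members of $\{\operatorname{aff}\sigma\}\cup\{T_{x^*}:x\in\operatorname{conv}\sigma\}$.
- $\operatorname{height}(P,\rho)$ is the least distance from a vertex $v\in\sigma$ to $\operatorname{aff}(\sigma\setminus\{v\})$.
- $\operatorname{prot}(P,\rho)$ is the least distance from $S(\sigma)$ to a point of $\pi_{\operatorname{aff}\sigma}(P\cap B(c_\sigma,\rho))\setminus\sigma$.

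**Theorem.** *Let $\varepsilon,\delta,\rho,\theta\ge0$ satisfy $\theta\le\pi/6$, $\delta\le\varepsilon$ and $16\varepsilon\le\rho<\mathcal R/4$. Suppose that every point of $M$ is within $\varepsilon$ of $P$, that every point of $P$ is within $\delta$ of $M$, and that*

- **(H1)** $\Theta(P,\rho)\le\theta-2\arcsin\frac{\rho+\delta}{\mathcal R}$;
- **(H2)** $h:=\operatorname{height}(P,\rho)>0$;
- **(H3)** $\operatorname{prot}(P,3\rho)>12(d+1)\rho\theta^2$.

*Then:*

- **(a)** *$\operatorname{FlatDel}$ is a simplicial complex and a faithful reconstruction of $M$.*
- **(b)** *$\operatorname{Prestar}(m)=\{\sigma\in\operatorname{FlatDel}:m\in\pi_M(\operatorname{conv}\sigma)\}$ for every $m\in M$.*
- **(c)** *Every $d$-simplex $\sigma\in\operatorname{FlatDel}$ has $R(\sigma)\le\varepsilon$.*
- **(d)** *A $d$-simplex of $P$ belongs to $\operatorname{FlatDel}$ if and only if it is delloc.*

## 2. Previous work and what is new

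The main theorem of Attali and Lieutier [1, Theorem 17] is the statement above with (H3) replaced by the two conditions
$$
\min_{p\ne q\in P}|p-q|>2A+6\delta+\frac{2\rho^2}{\mathcal R},
\qquad
\operatorname{prot}(P,3\rho)>2A\Big(1+\frac{4d\varepsilon}{h}\Big),
\tag{AL}
$$
where $A=4\delta\theta+4\rho\theta^2$. Section 5 shows that the second condition implies (H3), so the Theorem contains theirs.

Their construction is a variant of the tangential Delaunay complex of Boissonnat and Ghosh [3]. Their proof is the only one I know; the companion paper [2] quotes the result. Recent sharper sampling bounds [10, 11] concern a different complex, for noise-free samples of surfaces in $\mathbb R^3$.

The proof in [1] first establishes a structural theorem [1, Theorem 12], by showing that the complex is a manifold and applying invariance of domain. It then verifies the structural hypotheses through fifteen lemmas and an appendix of angle and height estimates. Its core is a theory of metric distortion for binary relations, combined with the circumcentre perturbation bound of Boissonnat, Dyer and Ghosh [4]. That bound is the source of the factor $1/h$ in (AL).

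**What is new.** Lemma 1 replaces this core. If the in-sphere test changes while the plane rotates, then at some moment $d+2$ projected points are cospherical. This condition is symmetric in the points, so we may choose which point to test against the others. The point with the largest coefficient in their affine dependence has barycentric coordinates in $[-1,1]$, however thin the simplices are. A single identity then contradicts protection. This removes both the factor $1/h$ and the separation hypothesis, and noise needs no separate treatment.

The topology also shortens: we only need that a continuous bijection between compact metric spaces is a homeomorphism. The structural theorem follows from the same argument. The perturbation algorithm of [1, Section 9] is a separate result and is not discussed here.

**Borrowed ideas.** Comparing prestars at all points of a simplex is the idea of [1]. Lemmas 2–4 have counterparts there, but no result of [1] is used. That Delaunay triangulations of moving points change only at degenerate configurations is the basic principle of kinetic Voronoi diagrams [6]. The freedom to choose the tested vertex recalls the Hoop Lemma of [5]. Lifting a segment by a flow, as in Lemma 2, is a standard device; see for example [11].

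## 3. Standard facts

We use three published results.

- **(F1)** [7, Theorem 4.8]. The map $\pi_M$ is defined and continuous at distance less than $\mathcal R$ from $M$. If $m\in M$ and $|x-m|<\mathcal R$, then $x^*=m$ if and only if $\pi_mx=m$.
- **(F2)** [8, Corollary 3]. For $m,m'\in M$, we have $\sin\frac12\angle(T_m,T_{m'})\le|m-m'|/(2\mathcal R)$.
- **(F3)** [9]. Let $Q$ be a finite set of at least $d+1$ points in a plane, with any $d+1$ affinely independent and no $d+2$ on a sphere. Then $\operatorname{Del}(Q)$ is an embedded complex with underlying space $\operatorname{conv}Q$, and each of its simplices is a face of one of its $d$-simplices.

The angle between planes is the largest principal angle. It is a metric on their directions, and is unchanged by passing to orthogonal complements. If $\angle(H,H')\le\alpha\le\pi/2$, a unit vector parallel to $H$ has a component of length at least $\cos\alpha$ along $H'$ and at most $\sin\alpha$ normal to $H'$.

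If $y=\sum\lambda_vv$ with real coefficients summing to $1$, then expanding the squares gives, for every $z$,
$$\sum\lambda_v|v-y|^2=\sum\lambda_v|v-z|^2-|y-z|^2.\tag{1}$$

Let $v$ be a vertex of a $\rho$-small $d$-simplex $\sigma\subseteq P$. By (H2), $\operatorname{aff}\sigma$ is a plane. Comparing with $T_{v^*}$ by means of (H1) and (F2), we get
$$\angle(\operatorname{aff}\sigma,T_m)\le\theta\qquad\text{for all }m\in M\cap B(v,2\rho),\tag{2}$$
because $|m-v^*|\le2(\rho+\delta)$.

Finally, if $\sigma\in\operatorname{Prestar}(m)$, some $x\in\operatorname{conv}\sigma\subseteq B(m,\rho)$ has $\pi_mx=m$. So (F1) gives
$$\sigma\in\operatorname{Prestar}(m)\ \Longrightarrow\ m=x^*\text{ for some }x\in\operatorname{conv}\sigma.\tag{3}$$

## 4. The proof

Lemmas 1–3 assume the hypotheses of the Theorem. Note that $\varepsilon>0$, since $P$ is finite and $M$ is not.

### The in-sphere test does not depend on the plane

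**Lemma 1.** *Let $m\in M$, let $\sigma\subseteq P_m$ be a $d$-simplex, and let $q\in P\setminus\sigma$ be such that $X=\sigma\cup\{q\}$ is $\rho$-small. Let $\mathcal G$ be the set of planes within angle $\theta$ of $T_m$. Then:*

- *(i) $|q-v|\le2|\pi_Hq-\pi_Hv|$ for all $v\in\sigma$ and $H\in\mathcal G$;*
- *(ii) there is no $H\in\mathcal G$ for which $\pi_HX$ lies on a sphere;*
- *(iii) $\pi_Hq$ is inside $S(\pi_H\sigma)$ either for all $H\in\mathcal G$ or for none.*

*Proof.* Every $d$-simplex $\tau\subset X$ meets $\sigma$, so $\operatorname{aff}\tau\in\mathcal G$ by (2). Any two planes of $\mathcal G$ make an angle at most $\alpha:=2\theta\le\pi/3$. Hence, for each $H\in\mathcal G$, every $\pi_H\tau$ is an affinely independent $d$-simplex, and every edge of $X$ makes an angle at most $\alpha$ with $H$. This gives (i).

For (ii), suppose that $\pi_HX$ lies on a sphere. Its $d+2$ points satisfy a non-trivial affine dependence. Choose $p\in X$ whose coefficient has the largest absolute value, and put $\tau=X\setminus\{p\}$. Then
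$$\pi_Hp=\sum_{v\in\tau}\lambda_v\pi_Hv,\qquad\sum\lambda_v=1,\qquad|\lambda_v|\le1.$$
The positive $\lambda_v$ sum to at most $d$: either there are at most $d$ of them, or they sum to $1$. The absolute values of the negative ones have a smaller sum.

Put $F=\operatorname{aff}\tau$, $y=\sum\lambda_vv\in F$ and $L=\max_{v\in\tau}|v-y|>0$. Since $\pi_Hy=\pi_Hp$, we have $L\cos\alpha\le2\rho$. Let $z$ and $r$ be the centre and radius of $S(\tau)$. Applying (1) to $S(\tau)$ and to the sphere through $\pi_HX$ gives
$$\sum\lambda_v|v-y|^2=r^2-|y-z|^2,\qquad\sum\lambda_v|\pi_Hv-\pi_Hy|^2=0.$$
Each difference $|v-y|^2-|\pi_Hv-\pi_Hy|^2$ lies in $[0,L^2\sin^2\alpha]$. Subtracting the two equations, and using $r+|y-z|\ge L$, we obtain
$$\operatorname{dist}(y,S(\tau))=\frac{\big|r^2-|y-z|^2\big|}{r+|y-z|}\le dL\sin^2\alpha\le2d\rho\sin\alpha\tan\alpha.$$

Now let $p'=\pi_Fp$. The edges from $p$ to $\tau$ make angles at most $\alpha$ with $F$, so $p'\notin\tau$ and $|p-p'|\le2\rho\sin\alpha$. The vector $p-y$ is normal to $H$, hence within angle $\alpha$ of the normal space of $F$. Therefore $|p'-y|\le|p-p'|\tan\alpha$. Altogether,
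$$\operatorname{dist}(p',S(\tau))\le2(d+1)\rho\sin\alpha\tan\alpha=2(d+1)\rho\,\frac{4\sin^2\theta}{1-\tan^2\theta}\le12(d+1)\rho\theta^2.$$
Since $\tau$ is $\rho$-small and $|p-c_\tau|\le2\rho$, this contradicts (H3).

For (iii), note that $\mathcal G$ is connected. Indeed, up to translation its members are the graphs of the linear maps of norm at most $\tan\theta$ from the tangent space to the normal space at $m$. The point $\pi_Hq$ and the sphere $S(\pi_H\sigma)$ vary continuously with $H\in\mathcal G$, and by (ii) they never meet. ∎

### Empty balls are small

A *view* is a pair $(c,H)$ of one of two kinds: the *tangent view* $(m,T_m)$ at a point $m\in M$, or the *own view* $(c_\sigma,\operatorname{aff}\sigma)$ of a $\rho$-small $d$-simplex $\sigma\subseteq P$. The next lemma does not use (H3).

**Lemma 2.** *Let $(c,H)$ be a view. A $d$-ball in $H$ that contains $c$, and has no point of $\pi_HP_c$ in its interior, has radius at most $\varepsilon$. Consequently $c$ is interior to $\operatorname{conv}\pi_HP_c$ in $H$.*

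*Proof.* Rescale so that $\rho=16$, whence $\delta\le\varepsilon\le1$. Let $a=m$ for a tangent view, and let $a$ be a vertex of $\sigma$ for an own view. In both cases $a\in H$, $|a-c|\le16$ and $|a-a^*|\le1$. Moreover, all tangent planes at points of $M\cap B(a,32)$ are within $\pi/6$ of $H$. For an own view this is (2). For a tangent view it follows from (F2), since $\rho/\mathcal R<1/4<\sin(\pi/12)$.

Suppose the ball has radius greater than $\varepsilon$. Shrinking it towards $c$, we may assume its radius lies in $(\varepsilon,2\varepsilon]$. Its centre $z$ then satisfies $|z-c|\le2$, so $u=z-\pi_H(a^*)$ has length at most $19$.

On $M\cap B(a,32)$, take the $C^1$ tangent vector field whose component along $H$ is constantly $u$. Its length is at most $19/\cos(\pi/6)<22$, and its component normal to $H$ has length at most $19\tan(\pi/6)<11$. The integral curve from $a^*$ cannot leave the compact set $M\cap B(a,23)$ before time $1$, so it exists up to that time. It ends at a point $y\in M$ with $\pi_Hy=z$ and $|y-z|\le1+11$.

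Choose $p\in P$ with $|p-y|\le\varepsilon$. Then $|p-c|\le1+12+2<16$, so $p\in P_c$. But $|\pi_Hp-z|\le\varepsilon$, so $\pi_Hp$ is interior to the ball, a contradiction.

If $c$ were not interior to the convex hull, an open half-space of $H$ with $c$ on its boundary would miss $\pi_HP_c$. This would give arbitrarily large empty balls through $c$. ∎

### The two views agree

**Lemma 3.** *Let $\sigma\subseteq P$ be a $\rho$-small $d$-simplex, let $x\in\operatorname{conv}\sigma$, and let $m=x^*$. Then $\sigma\in\operatorname{Prestar}(m)$ if and only if $\sigma$ is delloc.*

*Proof.* The point $m$ is defined because $\operatorname{dist}(x,M)\le2\rho+\delta<\mathcal R$. By (H1), $\angle(\operatorname{aff}\sigma,T_m)\le\theta$. Both the tangent view at $m$ and the own view of $\sigma$ satisfy $c\in\operatorname{conv}\pi_H\sigma$. For these two views respectively, the two properties in the lemma say:
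$$\sigma\subseteq P_c,\quad\text{and no point of }\pi_HP_c\text{ is inside }S(\pi_H\sigma).\tag{4}$$
Assume (4) for one of the views, $(c,H)$, and let $(c',H')$ be the other.

Lemma 2 gives $R(\pi_H\sigma)\le\varepsilon$, so $\operatorname{diam}\sigma\le2\varepsilon/\cos\theta\le3\varepsilon$. Hence $|x-m|=\operatorname{dist}(x,M)\le3\varepsilon+\delta\le4\varepsilon$. Every vertex of $\sigma$ is therefore within $7\varepsilon$ of both $m$ and $c_\sigma$, and $\sigma\subseteq P_c\cap P_{c'}$.

Suppose that $q\in P_{c'}$ and that $\pi_{H'}q$ is inside $S(\pi_{H'}\sigma)$. The set $\sigma\cup\{q\}\subseteq P_{c'}$ is $\rho$-small, so by Lemma 1(iii), $\pi_Hq$ is inside $S(\pi_H\sigma)$. This sphere has radius at most $\varepsilon$, so by Lemma 1(i), $q$ is within $4\varepsilon$ of the vertices of $\sigma$. Thus $|q-c|\le11\varepsilon\le\rho$, that is, $q\in P_c$. This contradicts (4). ∎

### Gluing

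**Lemma 4.** *Assume only that $\rho<\mathcal R/2$, that $P$ lies within $\rho$ of $M$, and that for every $m\in M$:*

- **(G1)** *$\pi_m$ is injective on $P_m$; $\operatorname{Star}(m)$ is non-empty and embedded; and its maximal members are $d$-simplices.*
- **(G2)** *Each $d$-simplex $\sigma\in\operatorname{Prestar}(m)$ belongs to $\operatorname{Prestar}(x^*)$ for all $x\in\operatorname{conv}\sigma$.*

*Then conclusions (a) and (b) hold.*

*Proof.* Let $K$ be the complex of all faces of $d$-simplices in $\bigcup_{m\in M}\operatorname{Prestar}(m)$. By (1), with $z$ the centre of an enclosing ball, every point in the convex hull of a $\rho$-small simplex is within $\rho$ of a vertex. So $|K|$ lies within $2\rho<\mathcal R$ of $M$.

For $\tau\subseteq P$, $x\in\operatorname{conv}\tau$ and $m\in M$, we claim that
$$\tau\in K\ \text{ and }\ x^*=m\quad\Longleftrightarrow\quad\tau\in\operatorname{Prestar}(m)\ \text{ and }\ \pi_mx=m.\tag{5}$$
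Assume the left side. By (G2), $\tau$ is a face of a $d$-simplex of $\operatorname{Prestar}(m)$. So $\tau\subseteq P_m$, and $\pi_m\tau$ is a Delaunay simplex whose convex hull contains $\pi_mx=m$. Conversely, the right side gives $\tau\in K$ by (G1), and $x^*=m$ by (F1), since $|x-m|\le\rho$.

By (5), $\operatorname{Prestar}(m)=\{\tau\in K:m\in\pi_M(\operatorname{conv}\tau)\}$. In particular, each $\tau\in K$ belongs to $\operatorname{Prestar}(v^*)$ for any $v\in\tau$. Hence $K=\operatorname{FlatDel}$, and (b) holds.

Let $\Lambda$ be the set of probability vectors $(\lambda_p)_{p\in P}$ whose support belongs to $K$. The map $b(\lambda)=\sum\lambda_pp$ sends $\Lambda$ onto $|K|$. Identify $P_m$ with $\pi_mP_m$. By (5), the $\lambda\in\Lambda$ with $b(\lambda)^*=m$ are exactly the vectors of barycentric coordinates of $m$ in members of $\operatorname{Star}(m)$, extended by zero. Since this star is non-empty and embedded, there is exactly one such vector.

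So $\pi_M\circ b:\Lambda\to M$ is a bijection. In particular $b$ is injective, which says that $K$ is embedded. Also $\pi_M:|K|\to M$ is a continuous bijection on a compact set, hence a homeomorphism. ∎

### Proof of the Theorem

Fix $m\in M$. By Lemma 2, $m$ is interior to $\operatorname{conv}\pi_mP_m$, so $P_m$ has at least $d+1$ points. By (H2) and (2), any $d+1$ of them have distinct, affinely independent projections. In particular $\pi_m$ is injective on $P_m$. By Lemma 1(ii), no $d+2$ of the projections lie on a sphere. Now (F3) gives (G1).

By (3) and Lemma 3, every $d$-simplex of a prestar is delloc. By Lemma 3 again, a delloc $d$-simplex $\sigma$ belongs to $\operatorname{Prestar}(x^*)$ for every $x\in\operatorname{conv}\sigma$, including its vertices. This proves (G2) and (d), and Lemma 4 gives (a) and (b).

Finally, (c) is Lemma 2 applied to the circumscribed ball of a delloc simplex in its own view. ∎

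## 5. Recovering the two theorems of Attali and Lieutier

**The sampling theorem** [1, Theorem 17]. Assume the hypotheses of the Theorem, with the second inequality of (AL) in place of (H3). It suffices to show that $h\le2\varepsilon$, because then
$$2A\Big(1+\frac{4d\varepsilon}{h}\Big)\ge8(1+2d)\rho\theta^2\ge12(d+1)\rho\theta^2.$$

Take $m\in M$ and $p\in P$ with $|p-m|\le\varepsilon$. The component $M_0$ of $M$ through $m$ is not contained in $B(p,\varepsilon)$. Otherwise a point $y\in M_0$ farthest from $p$, which satisfies $\pi_yp=y$, would also be the unique nearest point by (F1), forcing $M_0=\{y\}$.

The closed $\varepsilon$-balls about the points of $P$ cover the connected set $M_0$. So $B(p,\varepsilon)$ meets $B(q,\varepsilon)$ for some other $q\in P$. Both $p$ and $q$ lie in $P_m$, which has at least $d+1$ points by Lemma 2. A $d$-simplex of $P_m$ containing both has height at most $|p-q|\le2\varepsilon$. ∎

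**The structural theorem** [1, Theorem 12]. This theorem is not needed above, but it follows from Lemma 4. It concludes (a) and (b) from hypotheses that include the following:

- $\rho<\mathcal R/2$, and $P$ lies within $\rho$ of $M$.
- For each $m\in M$, the map $\pi_m$ is injective on $P_m$, $\operatorname{Star}(m)$ is embedded, and the union of its open simplices is homeomorphic to $\mathbb R^d$ near $m$.
- For each $\rho$-small $d$-simplex $\sigma\subseteq P$, whether $\sigma\in\operatorname{Prestar}(x^*)$ does not depend on $x\in\operatorname{conv}\sigma$.

The last hypothesis and (3) give (G2). For (G1), the star is non-empty, and the relative interior of a maximal member is open in the union above and accumulates at $m$. That member therefore has dimension $d$, by invariance of dimension. ∎
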